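\documentclass[11pt]{article}
\usepackage[nohead,margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amssymb,amsmath,amsfonts,color,natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{corollary}{\color{blue}Corollary}
\newtheorem{proposition}{\color{blue}Proposition}
\newtheorem{lemma}{\color{blue}Lemma}[section]
\newtheorem{assumption}{\color{blue}Assumption}
\newtheorem{definition}{\color{blue}Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Persuasion in Lemons Markets with Arbitrary Weights and Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a designer who discloses information about quality in a competitive lemons market in order to maximize a weighted volume of trade. Di Giovan Paolo and Higueras (2025) solve this problem when cost crosses quality once and a certain ratio involving the weights is increasing or convex. We remove these restrictions. For any prior, cost function and weights, a single schedule of shadow prices identifies all optimal signals. If the prior is atomless and cost is strictly monotone, the optimal probability of trade is unique, and so is the signal wherever good sellers are scarce. With increasing costs the pools are nested. When cost crosses quality finitely often, we obtain an explicit test that is necessary and sufficient for optimality. The optimum may ration sellers by lottery, and every trade rule that exhausts the available surplus is uniquely optimal for some weights. We also show that the algorithm previously proposed for multiple crossings is not optimal, give one that is, and show that uniqueness can fail when cost is not monotone.
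\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

A supervisor who publishes stress tests, a bureau that issues credit scores and a platform that rates freelancers all influence who gets to trade. Each may want some sellers to trade who would be shut out under full disclosure, and can achieve this by pooling them with better sellers. Because the better sellers can walk away, there is a limit to such pooling, and the designer has to choose whom to help. Her priorities need not have a simple shape. A lender of last resort may care most about banks of middling strength, and an inclusion program may target several separate groups of borrowers. Nor need the gains from trade be concentrated at one end of the quality scale.

\citet{DH}, henceforth DH, formulate this problem in the market of \citet{Akerlof}. A seller of quality $\theta$ has cost $c(\theta)$, and the designer earns $\alpha(\theta)$ when that seller trades. Their two main results assume that the prior and the cost are smooth, that cost is increasing, and that it crosses quality once. If the ratio $\alpha(\theta)/(x-\theta)$ is strictly increasing in $\theta$ at every relevant price $x$, the optimal signal reveals the lowest types and pairs the others in a negative assortative way. If the ratio is strictly convex and an endpoint condition holds, it reveals an intermediate interval instead. Other weights are left open.

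We characterize the solution with no restriction on the shape of the weights. Proposition~\ref{prop:dual} holds for every prior and every cost function. It shows that there is a shadow price for the surplus available at each market price, and that these shadow prices identify all optimal signals. Proposition~\ref{prop:unique} is the main structural result. With an atomless prior and a strictly monotone cost, the optimal probability of trade is unique for \emph{every} weight function, apart from inefficient types of weight zero. The signal itself is unique above a cutoff price, below which surplus is in excess supply. With increasing costs, each pool above the cutoff contains two types, and the pools are arranged like balanced parentheses. Cost may cross quality any number of times. When there are finitely many crossings, Proposition~\ref{prop:test} gives the shadow prices explicitly, up to one constant for each interval of efficient types.

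In the single-crossing setting of DH, a seller trades when her weight exceeds a concave threshold. This yields a necessary and sufficient condition for their reveal--pool signal to be optimal, and one weaker hypothesis that covers both of their cases (Corollary~\ref{cor:top}). It also uncovers a regime absent from those cases: where the weight is decreasing and concave, the unique optimum may admit a whole interval of types with probability strictly between zero and one. We compute that probability. No further structure can be expected in general, since every rule that exhausts the available surplus is uniquely optimal for some positive weights (Corollary~\ref{cor:converse}).

We then consider two further questions. For multiple crossings, DH propose a greedy algorithm that moves from right to left. We show that it can be strictly suboptimal, and that the left-to-right procedure is optimal (Proposition~\ref{prop:greedy}). For costs that are not monotone, we show that the signal is still determined by who trades, and that the latter is unique for generic weights but not for all weights (Proposition~\ref{prop:nonmono}).

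\paragraph{Related literature.}
The model, its reduction to a transport problem, and the differential equations for the matching and the multiplier under a single crossing are due to DH. Before them, \citet{GL} ranked banks by a gain-to-cost ratio and found, with finitely many types, that weaker banks are pooled with stronger ones when banks know their type. \citet{GT} obtain a unique negative assortative rating system in an insurance market in which everyone trades. Our focus is on which types to exclude when the designer's priorities are arbitrary. \citet{KZ} characterize the payoffs attainable across information structures when the seller posts the price.

Our method belongs to the duality approach to persuasion (\citealp{DM}; \citealp{DK}; \citealp{KCW}). \citet{KCW} obtain bounded multipliers, pairwise signals and a uniqueness theorem under smoothness assumptions. Here participation makes the payoff discontinuous, and multipliers are unbounded even in a linear example. We obtain them from Koml\'os' theorem, a device used in martingale transport by \citet{BNT}. Nested matchings are familiar from transport on the line with concave costs \citep{McCann}, and the parenthesis rule is that of the directional transport of \citet{NW}. In those papers both marginals are given, whereas here both the set of traders and the size of each pool are chosen. The uniqueness argument for non-monotone costs is in the spirit of the acyclicity arguments of \citet{HW}.

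Section~\ref{sec:model} presents the model. Section~\ref{sec:design} establishes duality and defines the candidate signals. Section~\ref{sec:results} contains the main results, Section~\ref{sec:ext} treats multiple intersections and non-monotone costs, and Section~\ref{sec:conclusion} concludes. Longer proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.} We write $a\mu$ for the measure with density $a$ with respect to $\mu$, and $\varphi_\#\mu$ for the image of $\mu$ under $\varphi$. Statements about types, including uniqueness statements, hold up to null sets of the prior. We use the conventions $\infty\cdot0=0$, $1/\infty=0$, $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\subsection{General Framework}

Quality $\theta\in\Theta=[0,1]$ is distributed according to a probability measure $F$ and is known to the seller. Her cost is given by a bounded Borel function $c:\Theta\to[0,\infty)$. Buyers value the good at $\theta$ and enter freely. Types are \emph{inefficient}, \emph{efficient} or \emph{neutral} according to whether they belong to
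\[
L=\{\theta:c(\theta)>\theta\},\qquad H=\{\theta:c(\theta)<\theta\},\qquad N=\{\theta:c(\theta)=\theta\}.
\]
The designer commits to a public signal of $\theta$. After realization $s$, a price $x\in X=[0,1]$ is competitive if $\Pr(c(\theta)\le x\mid s)>0$ and
\[
x=\mathbb E[\theta\mid c(\theta)\le x,\ s].
\]
The sellers with $c(\theta)\le x$ then trade. There is no trade if no competitive price exists. If several exist, the designer selects one. The signals we construct always use the highest.

The designer receives $\alpha(\theta)$ when type $\theta$ trades, and zero otherwise. The weight $\alpha$ is any bounded Borel function that is nonnegative on $H\cup N$. It may have either sign on $L$. Both objectives considered by DH are of this form (see Section~\ref{sec:price}).

\section{Information design problem}\label{sec:design}

We describe an outcome by the measure $\pi$ on $\Theta\times X$ that records the sellers who trade and their prices. A \emph{trade rule} is a Borel function $a:\Theta\to[0,1]$ that equals one on $H\cup N$. An outcome is \emph{feasible} if
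\begin{align}
&\text{the $\Theta$-marginal of $\pi$ is $aF$ for some trade rule $a$,}\tag{$BP$}\label{BP}\\
&\int_{\Theta\times B}(\theta-x)\,d\pi=0\quad\text{for every Borel }B\subseteq X,\tag{$M$}\label{M}\\
&x\ge c(\theta)\quad\text{for $\pi$-almost every }(\theta,x).\tag{$PM$}\label{PM}
\end{align}
The designer's problem is
\begin{equation}
\max\Big\{\int\alpha(\theta)\,d\pi:\ \pi\text{ feasible}\Big\}.\tag{$P$}\label{P}
\end{equation}
This is the reduction in Proposition 1 of DH, and it requires no regularity. The outcome of any signal satisfies \eqref{M} by iterated expectations, and satisfies \eqref{PM} because trade is voluntary. If some types in $H\cup N$ do not trade, revealing them adds mass on the diagonal $x=\theta$, which gives a feasible outcome and does not lower the payoff. Conversely, given a feasible $\pi$, announce $x$ according to $\pi$ and reveal the remaining types. After $x$ is announced, the posterior has mean $x$ and all costs are at most $x$, so $x$ is the highest competitive price. The revealed types are inefficient and do not trade.

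Constraint \eqref{M} is a budget constraint at each price. A seller with $\theta>x$ contributes $\theta-x$, and a seller with $\theta<x$ uses up $x-\theta$. Given a Borel schedule of shadow prices $\lambda:X\to[0,\infty]$, define\footnote{The function $R$ is universally measurable, and hence Borel outside an $F$-null set.}
\[
R(\theta)=\sup_{x\in X,\ x\ge c(\theta)}\lambda(x)(\theta-x).
\]
For $\theta\in L$, the number $U(\theta)=-R(\theta)\in[0,\infty]$ is the least shadow cost of letting $\theta$ trade. We say that $\lambda$ \emph{supports} a feasible outcome $\pi$ with trade rule $a$ if
\begin{align}
&\lambda(x)(\theta-x)=R(\theta)\quad\text{for $\pi$-almost every }(\theta,x),\tag{$C1$}\label{C1}\\
&a=1\text{ on }\{\alpha+R>0\}\quad\text{and}\quad a=0\text{ on }\{\alpha+R<0\}.\tag{$C2$}\label{C2}
\end{align}

\begin{proposition}[Shadow prices]\label{prop:dual}
For every $F$, $c$ and $\alpha$, problem \eqref{P} has a solution. Any feasible outcome supported by some $\lambda$ is optimal. Conversely, there is a $\lambda$ that supports every optimal outcome, and the value of \eqref{P} is $\int(\alpha+R)^+dF$.
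\end{proposition}

The proof is in Appendix~\ref{app:dual}. From now on we fix such a $\lambda$ and define the \emph{cutoff price}
\[
x_0=\sup\big(\{0\}\cup\{x:\lambda(x)=0\}\big).
\]
An inefficient type with cost below $x_0$ can be admitted at no shadow cost. At all prices above $x_0$, surplus is scarce.

We next define the candidate signals for increasing costs. If each efficient type is paid exactly her cost, the surplus available at each price is given by the \emph{supply measure}
\[
S=c_\#\big((\theta-c(\theta))\,F|_H\big).
\]
The explicit results use the following assumption. Propositions~\ref{prop:dual}, \ref{prop:unique} and \ref{prop:nonmono} do not.

\begin{assumption}[Finitely many intersections]\label{assn}
The prior is atomless and has full support. The cost is continuous and strictly increasing, and $c(\theta)=\theta$ has finitely many solutions.
\end{assumption}

Under Assumption~\ref{assn}, $H$ is a union of maximal intervals $H_1<\dots<H_n$, and we take $n\ge1$ to avoid trivialities. Let $r_k=\inf H_k$, so that $c(r_k)=r_k$. Let $\bar x_k=c(\sup H_k)$ and $P_k=(r_k,\bar x_k)\subseteq H_k$. The measure $S$ is atomless, is carried by $P=\bigcup_kP_k$, and charges every open subinterval of $P$. We write $\bar x=\bar x_n$.

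\paragraph{Nested Signal ($\pi^a$).} Fix a trade rule $a$, and think of $aF|_L$ as a population of sellers waiting to be admitted. Go through the prices from left to right, and spend the surplus available at each price on the highest waiting type below it.

\begin{definition}[Nested signal]\label{def:nested}
Set $\mu_1=aF|_L$. For $k=1,\dots,n$, let
\[
Q_k(m)=\sup\{\theta\in[0,r_k]:\mu_k([\theta,r_k])>m\},
\]
let $m_k$ be the finite solution of
\begin{equation}\label{eq:stack}
m_k(x)=\int_{(r_k,x]}\frac{dS(y)}{y-Q_k(m_k(y))},\qquad x\in[r_k,\bar x_k],
\end{equation}
and put $g_a=Q_k\circ m_k$ on $P_k$. Obtain $\mu_{k+1}$ from $\mu_k$ by removing the highest $m_k(\bar x_k)$ units of mass below $r_k$. If $g_a(x)>-\infty$, the outcome $\pi^a$ pools type $c^{-1}(x)$ with mass $dm_k(x)$ of type $g_a(x)$ at price $x$. If $g_a(x)=-\infty$, it reveals $c^{-1}(x)$. We say that $a$ \emph{clears} if $\mu_{n+1}=0$.
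\end{definition}

Note that $g_a$ is nonincreasing and at most $r_k$ on $P_k$. With a single crossing and $a\equiv1$, \eqref{eq:stack} is the integral form of the differential equation of DH. If in addition not all types can trade, $\pi^a$ is their reveal--pool signal.

\begin{lemma}[Feasible trade rules]\label{lem:feasible}
Under Assumption~\ref{assn}, equation \eqref{eq:stack} has exactly one finite solution at each step, and $\pi^a$ is feasible. A trade rule $a$ is the rule of some feasible outcome if and only if it clears, in which case it is the rule of $\pi^a$.
\end{lemma}

The proof is in Appendix~\ref{app:nested}.

\section{Results}\label{sec:results}

\subsection{Volume of trade}

The following two propositions are our main results. Neither restricts the shape of $\alpha$.

\begin{proposition}[Uniqueness and nesting]\label{prop:unique}
Suppose that $F$ is atomless and that $c$ is strictly increasing or strictly decreasing.
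\begin{enumerate}
\item All optimal outcomes coincide at prices above $x_0$. An inefficient type with cost below $x_0$ trades for sure if $\alpha>0$ and does not trade if $\alpha<0$. Consequently, the optimal trade rule is unique outside $\{\theta\in L:\alpha(\theta)=0\}$.
\item If $c$ is increasing, each efficient type $h>x_0$ trades at the price $x=c(h)$. She is pooled with a single inefficient type $g(x)<x$, whose mass is $dS(x)/(x-g(x))$. Outside an $S$-null set of prices, any two of the intervals $[g(x),x]$ are nested or disjoint.
\end{enumerate}
\end{proposition}

To state the second result, fix a trade rule $a$ and constants $K=(K_1,\dots,K_n)\in[0,\infty)^n$. For $x\in P_k$ and $\theta\in L$, define
\begin{equation}\label{eq:explicit}
\lambda^K_a(x)=K_k\exp\Big(\int_x^{\bar x_k}\frac{dy}{y-g_a(y)}\Big),\qquad
U^K_a(\theta)=\inf_{x\in P,\ x>\theta}\lambda_a^K(x)(x-\theta).
\end{equation}

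\begin{proposition}[Optimality test]\label{prop:test}
Under Assumption~\ref{assn}, a trade rule $a$ is optimal if and only if it clears and there is $K\in[0,\infty)^n$ such that:
\begin{enumerate}
\item[(i)] on $L$, $a=1$ where $\alpha>U_a^K$ and $a=0$ where $\alpha<U_a^K$;
\item[(ii)] for $S$-almost every $x$, either $g_a(x)>-\infty$ and $\lambda_a^K(x)(x-g_a(x))=U_a^K(g_a(x))$, or $g_a(x)=-\infty$ and $\lambda_a^K(x)=0$.
\end{enumerate}
In that case $\pi^a$ is optimal, and every optimal outcome equals $\pi^a$ at prices above $x_0$.
\end{proposition}

The proofs are in Appendices~\ref{app:structure} and \ref{app:test}.

\paragraph{Why the pools are nested.} One unit of surplus at price $x$ admits $1/(x-\theta)$ sellers of type $\theta$. For $\ell<\ell'<x$, the relative cost $(x-\ell)/(x-\ell')$ of the lower type falls with $x$. Lower types should therefore be sent to higher prices whenever both assignments are possible. DH make this observation for a single crossing. In general it rules out exactly the configuration $\ell<\ell'<x<x'$ in which $\ell$ trades at $x$ and $\ell'$ at $x'$.

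\paragraph{Why the solution is unique.} All optimal outcomes are supported by the same shadow prices. Given these, only countably many prices can be cheapest for two different inefficient types. Almost every efficient type thus has one possible partner, and the budget constraint determines the mass of that partner. This settles even the types for which $\alpha=U$, about whom the threshold rule is silent.

\paragraph{Gains at the top.} Suppose now, as in DH, that $L=[0,\theta^*)$ and $H=(\theta^*,1]$. Then $n=1$ and $P=(\theta^*,\bar x)$ with $\bar x=c(1)$. Call a trade rule \emph{exhaustive} if it clears and $g_a>-\infty$ on $P$, so that no surplus is left unused. Write $\lambda_a$ and $U_a$ for the functions in \eqref{eq:explicit} with $K=1$. On $L$, the function $U_a$ is positive, concave, decreasing and at most one.

\begin{corollary}\label{cor:top}
Suppose that Assumption~\ref{assn} holds with gains at the top, and that no feasible outcome lets all inefficient types with $\alpha>0$ trade.
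\begin{enumerate}
\item The optimal outcome is unique. It is $\pi^a$, where $a$ is the only exhaustive rule such that, for some $K>0$,
\[
a(\theta)=1\ \text{ if }\ \frac{\alpha(\theta)}{U_a(\theta)}>K,\qquad a(\theta)=0\ \text{ if }\ \frac{\alpha(\theta)}{U_a(\theta)}<K\qquad(\theta\in L).
\]
\item Let $a_0=\mathbf 1_{[\underline\theta,1]}$ be the trade rule of the reveal--pool signal. This signal is optimal if and only if there is $K>0$ such that $\alpha(\theta)\le K(\bar x-\theta)$ on $[0,\underline\theta)$ and $\alpha\ge KU_{a_0}$ on $(\underline\theta,\theta^*)$.
\item If $\theta\mapsto\alpha(\theta)/(x-\theta)$ is strictly quasiconvex on $L$ for every $x\in P$, then one interval of types is excluded and all other types trade for sure.
\item Suppose that $F$ has a positive continuous density $f$, that $c$ is $C^1$ with $c'>0$, and that $\alpha$ is $C^2$ on $L$. Let $s$ be the continuous density of $S$ on $P$. Almost every type with $0<a(\theta)<1$ satisfies $\alpha'(\theta)<0$ and $\alpha''(\theta)<0$, and her price and probability of trade are
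\[
p(\theta)=\theta-\frac{\alpha(\theta)}{\alpha'(\theta)},\qquad
a(\theta)=\frac{s(p(\theta))}{f(\theta)}\,\frac{\alpha''(\theta)}{\alpha'(\theta)}.
\]
\end{enumerate}
\end{corollary}

Strictly increasing functions and strictly convex functions are both strictly quasiconvex, so part 3 covers the hypotheses of Propositions 2 and 3 of DH. It also covers every strictly convex $\alpha$. Some hypothesis of this kind is needed to obtain any particular shape, as the next result shows.

\begin{corollary}\label{cor:converse}
Suppose that Assumption~\ref{assn} holds with gains at the top. Every exhaustive rule is the unique optimal trade rule for some bounded and strictly positive weight.
\end{corollary}

\paragraph{Example: from a cutoff to a lottery.} Let $F$ be uniform and $c(\theta)=\theta/2+3/8$, so that $\theta^*=3/4$ and $\bar x=7/8$. Write $t=\theta^*-\theta$ and $y=x-\theta^*$. The supply density is $2y$ on $(0,1/8)$. For $k\in[1,6]$, consider the rule that admits the types with $t\le k/8$ with probability $2/(k(k+1))$ and excludes lower types. Substitution in \eqref{eq:stack} shows that this rule is exhaustive and matches price $y$ with type $t=ky$. Hence $\lambda_a=(8y)^{-1/(k+1)}$. The threshold $U_a$ is proportional to $t^{k/(k+1)}$ for $t\le k/8$, and continues along its tangent for larger $t$.

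Now let $\alpha(\theta)=|\theta-\theta^*|^\kappa$ and apply part 1 of Corollary~\ref{cor:top}.
\begin{itemize}
\item If $0<\kappa\le1/2$, take $k=1$ and choose $K$ so that $\alpha=KU_a$ at $t=1/8$. The reveal--pool signal is uniquely optimal, although the ratio $\alpha(\theta)/(x-\theta)$ is neither increasing nor convex.
\item If $1/2<\kappa\le6/7$, take $k=\kappa/(1-\kappa)$. Then $\alpha=KU_a$ for $t\le k/8$, and $\alpha<KU_a$ beyond. The unique optimum admits these types with probability $2(1-\kappa)^2/\kappa<1$. For $\kappa=2/3$, each type in $[1/2,3/4)$ trades with probability $1/3$, and no deterministic signal is optimal.
\end{itemize}
The shadow price in this example explodes as $x\downarrow\theta^*$.\footnote{This is why we allow infinite values in Proposition~\ref{prop:dual} and normalize \eqref{eq:explicit} at the upper endpoint. DH write their multiplier with an integral that starts at $\theta^*$. That integral diverges in this example, including when $\alpha$ is constant.}

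\subsection{Price and surplus}\label{sec:price}

The second objective of DH pays the designer $x-(1-\beta)c(\theta)$ for each trade, where $\beta\in[0,1]$. As they observe, \eqref{M} makes it equivalent to the weight
\[
\alpha_\beta(\theta)=\theta-(1-\beta)c(\theta),
\]
which is nonnegative on $H\cup N$. All of our results therefore apply for every $\beta$. In particular, we do not need $\alpha_\beta$ to change sign only once, or the ratio $\alpha_\beta(\theta)/(x-\theta)$ to have any given shape. In the setting of part 4 of Corollary~\ref{cor:top}, a platform uses lotteries only where $c''>0$ and $(1-\beta)c'>1$. By part 3, if $c$ is strictly concave and $\beta<1$, it excludes a single interval of sellers.

\section{Multiple Intersections and Non-Monotone Costs}\label{sec:ext}

\subsection{The Greedy Construction}

When higher types have priority, there is no need to search over trade rules. It suffices to let every inefficient type wait.

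\begin{proposition}\label{prop:greedy}
Suppose that Assumption~\ref{assn} holds, that $\alpha\ge0$, and that $\alpha(\theta)/(\bar x-\theta)$ is nondecreasing on $L\cap[0,\bar x)$. Then the nested signal constructed from $a\equiv1$ is optimal.
\end{proposition}

The proof is in Appendix~\ref{app:nested}. Algorithm 1 of DH goes through the blocks in the opposite order. Their Proposition 6, for which they give a sketch of proof, states that it is optimal. The following example shows that this is not so in general.

\paragraph{Example: three intersections.} Let $\alpha$ be positive and strictly increasing. Let $c$ be smooth and strictly increasing, with crossings $\theta_1^*<\theta_2^*<\theta_3^*$ that divide $\Theta$ into blocks $L_1<H_1<L_2<H_2$. Choose a smooth positive density such that
\[
F(L_2)<S(P_2)\qquad\text{and}\qquad \tfrac12\theta_1^*\,F\big([0,\tfrac12\theta_1^*]\big)>S(P).
\]
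For this it is enough to put nearly all the mass below $\theta_1^*/2$, and much less on $L_2$ than on $H_2$. Admitting a unit mass of sellers uses less than one unit of surplus, so by the first inequality part of $H_2$ is left over after $L_2$ has been served. By the second inequality, not all of $L_1$ can trade. Hence $x_0<\theta_1^*$, and by Proposition~\ref{prop:unique} all pools of the optimal outcome are nested or disjoint.

The algorithm of DH serves $L_2$ from $H_2$, assigns the \emph{top} of $L_1$ to what remains of $H_2$, and then assigns lower types in $L_1$ to $H_1$. A positive mass of types $\ell<\ell'$ in $L_1$ thus trade at prices $x\in P_1$ and $x'\in P_2$, respectively. Since $\ell<\ell'<x<x'$, these pools overlap without being nested, and the outcome is strictly suboptimal. The optimal signal assigns the top of $L_1$ to $H_1$, and the next types down to what remains of $H_2$.

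\subsection{Non-Monotone Costs}

Proposition~\ref{prop:dual} already characterizes the optimal outcomes for any cost function. Much of Proposition~\ref{prop:unique} survives as well.

\begin{proposition}\label{prop:nonmono}
Let $c$ be any cost function such that $c_\#F$ is atomless.
\begin{enumerate}
\item In any optimal outcome, at almost every price above $x_0$, at most one type is paid more than her cost.
\item Two optimal outcomes with the same trade rule coincide at prices above $x_0$.
\item The optimal trade rule is unique for all $\alpha$ in a dense $G_\delta$ subset of the strictly positive continuous functions.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:structure}. Uniqueness for \emph{all} weights does not extend.

\paragraph{Example: two optimal trade rules.} Let $F$ have density $32/9$ on $[0,1/4]$ and $2/9$ on $[1/2,1]$. Let $c(\theta)=1/4+2|\theta-1/8|$ on the first interval and $c(\theta)=\theta/4$ on the second. Let $\alpha(\theta)=c(\theta)(c(\theta)-\theta)$ on the first and $\alpha=1$ on the second. Extend both functions linearly in between. Take $\lambda(x)=x$. The best price for $h\in[1/2,1]$ is $h/2$. The best price for $\ell\in[0,1/4]$ is $c(\ell)$, and $U(\ell)=\alpha(\ell)$.

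Sending each $h$ to the price $h/2$ supplies surplus with density $4x/9\le2/9$ on $[1/4,1/2]$. The cost function maps each of the intervals $[0,1/8]$ and $[1/8,1/4]$ onto this range of prices. Each of them can absorb surplus with density $(16/9)(x-\ell)\ge2/9$, because $c(\ell)-\ell\ge1/8$. Either interval alone can therefore balance the budget at every price. Both resulting outcomes are supported by $\lambda$ and hence are optimal, yet they admit disjoint sets of inefficient types.

\section{Conclusion}\label{sec:conclusion}

We have characterized optimal disclosure in a competitive lemons market without restricting the shape of the designer's priorities. Uniqueness and nested pooling follow from increasing costs and an atomless prior. The cutoff structure found in earlier work depends on the weights: other weights can single out any exhaustive rule, including lotteries.

Two limitations remain. For general weights, Proposition~\ref{prop:test} identifies the optimal rule as the solution of an explicit fixed-point condition, and not in closed form. We have also assumed that the designer does not wish to prevent efficient trades. A designer who did would use inefficient sellers to make markets unravel, and would face different constraints.

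\appendix
\newpage

\section{Proof of Proposition \ref{prop:dual}}\label{app:dual}

For a schedule $\lambda$, write $w_\lambda=(\alpha+R)^+$.

\paragraph{Step 1. Complementary slackness.} Let $\pi$ be feasible with trade rule $a$. By \eqref{M}, the measures $(\theta-x)^+\pi$ and $(x-\theta)^+\pi$ have the same $X$-marginal. Hence
\begin{equation}\label{eq:balance}
\int\lambda(x)(\theta-x)^+d\pi=\int\lambda(x)(x-\theta)^+d\pi\in[0,\infty].
\end{equation}
Suppose that $w_\lambda$ is $F$-integrable. By \eqref{PM}, $\lambda(x)(\theta-x)^+\le w_\lambda+|\alpha|$ holds $\pi$-almost everywhere. Both sides of \eqref{eq:balance} are then finite, and
\begin{equation}\label{eq:gap}
\int w_\lambda\,dF-\int\alpha\,d\pi=\int(1-a)w_\lambda\,dF+\int\big[w_\lambda(\theta)-\alpha(\theta)-\lambda(x)(\theta-x)\big]d\pi .
\end{equation}
Both integrands on the right are nonnegative. They vanish almost everywhere if and only if \eqref{C1} and \eqref{C2} hold.

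Now suppose that some $\lambda$ supports $\pi$. Then $w_\lambda=\alpha+\lambda(x)(\theta-x)\ge0$ holds $\pi$-almost everywhere, so $\lambda(x)(x-\theta)^+\le|\alpha|$ and both sides of \eqref{eq:balance} are finite. Thus $\int w_\lambda dF=\int w_\lambda d\pi=\int\alpha\,d\pi<\infty$. Applying \eqref{eq:gap} to any other feasible outcome shows that $\pi$ is optimal.

\paragraph{Step 2. Existence and absence of a gap.} Identify $\theta$ with the point $(\theta,c(\theta),\alpha(\theta))$ of a compact box $Z\subset\mathbb R^3$, and $F$ with the law of this point. The functions $c$ and $\alpha$ become coordinates and are therefore continuous. Let $\mathcal A$ be the set of nonnegative measures on the compact set $\{x\ge c\}\subseteq Z\times X$ whose $Z$-marginal is at most $F$. It is convex and weakly compact. Let $C_+$ be the set of nonnegative continuous functions on $X$, and put
\[
\mathcal L(\pi,\lambda)=\int[\alpha+\lambda(x)(\theta-x)]\,d\pi .
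\]
This function is affine and continuous in each argument, and $\mathcal A$ is compact. By the minimax theorem \citep{Sion},
\begin{equation}\label{eq:minimax}
\max_{\pi\in\mathcal A}\inf_{\lambda\in C_+}\mathcal L(\pi,\lambda)=\inf_{\lambda\in C_+}\max_{\pi\in\mathcal A}\mathcal L(\pi,\lambda).
\end{equation}
The infimum on the left is $\int\alpha\,d\pi$ if $\mathbb E_\pi[\theta\mid x]\ge x$ almost everywhere, and $-\infty$ otherwise. In the first case, replace each price $x$ by $\mathbb E_\pi[\theta\mid x]$. This restores \eqref{M} and preserves \eqref{PM} and the payoff. Revealing the remaining types in $H\cup N$ then gives a feasible outcome with at least the same payoff. So \eqref{P} has a solution, and its value $V$ is the left side of \eqref{eq:minimax}.

The maximum on the right is $\int w_\lambda dF$. It is attained by sending each type with $\alpha+R>0$ to the smallest maximizer of $\lambda(x)(\theta-x)$ on $[c(\theta),1]$. Hence there are $\lambda_j\in C_+$ with $\int w_{\lambda_j}dF\to V$.

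\paragraph{Step 3. Dual attainment.} By the theorem of \citet{Komlos}, every bounded sequence in $L^1(F)$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function. Apply it to $(w_{\lambda_j})$. Let $\bar w_j\to\bar w$ be these means, and let $\bar\lambda_j$ be the corresponding means of the $\lambda_j$. Then $\bar w\ge0$, and $\int\bar w\,dF\le V$ by Fatou's lemma. Moreover,
\[
\bar w_j(\theta)\ge\alpha(\theta)+\bar\lambda_j(x)(\theta-x)\qquad\text{whenever }x\ge c(\theta).
\]
Define $\lambda=\limsup_j\bar\lambda_j$. Fix a type at which $\bar w_j(\theta)\to\bar w(\theta)<\infty$. For each $x\ge c(\theta)$, pass to a subsequence along which $\bar\lambda_j(x)\to\lambda(x)$. This gives $\bar w(\theta)\ge\alpha(\theta)+\lambda(x)(\theta-x)$, including when $\lambda(x)=\infty$. Hence $w_\lambda\le\bar w$ almost everywhere, and $\int w_\lambda dF\le V$. By \eqref{eq:gap}, equality holds and $\lambda$ supports every optimal outcome. \rule{0.5em}{0.5em}

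\section{Proofs of Propositions \ref{prop:unique} and \ref{prop:nonmono}}\label{app:structure}

Throughout this section $c_\#F$ is atomless. This implies that $F$ is atomless, and it holds under the hypotheses of both propositions.

\paragraph{Notation.} Discard a Borel null set of types so that $R$ is Borel and $c(\theta)\ne x_0$ on the remaining ones. Define the contact set
\[
\Gamma=\{(\theta,x):x\ge c(\theta),\ \lambda(x)(\theta-x)=R(\theta)\in\mathbb R\}.
\]
This is a Borel set, and it carries every optimal $\pi$. Disintegrating $\pi$ with respect to $x$ and using \eqref{M}, we see that $\pi$-almost every $(\theta,x)$ with $\theta\neq x$ has a \emph{partner}: a type $\theta'$ strictly on the other side of $x$ with $(\theta',x)\in\Gamma$. Let
\[
T_L=\{\theta\in L:c(\theta)>x_0\},\qquad T_H=\{\theta\in H:\theta>x_0\},\qquad T=T_L\cup T_H .
\]

\begin{lemma}\label{lem:split}
If $(\theta,x)\in\Gamma$, $\theta<x$ and $\lambda(x)>0$, then $\theta\in T_L$. Moreover, if $\pi$ is optimal, then $\pi$-almost everywhere $\theta\in T$ if and only if $x>x_0$ and $x\ne\theta$. In that case $\theta<x$ on $T_L$ and $\theta>x$ on $T_H$.
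\end{lemma}

\begin{proof}
In the first claim $R(\theta)<0$. So the price $\theta$ is not available to $\theta$, which means that $\theta\in L$. For the same reason $\lambda$ has no zero in $[c(\theta),1]$, so $c(\theta)\ge x_0$. Equality has been excluded.

Suppose that $x>x_0$ and $x\neq\theta$. Then $\lambda(x)>0$. If $\theta<x$, the first claim gives $\theta\in T_L$. If $\theta>x$, then $\theta>x\ge c(\theta)$ gives $\theta\in T_H$.

Conversely, if $\theta\in T_L$, then $x\ge c(\theta)>\max\{x_0,\theta\}$. If $\theta\in T_H$, any price strictly between $\max\{c(\theta),x_0\}$ and $\theta$ shows that $R(\theta)>0$. Hence $\theta>x$ and $\lambda(x)>0$. By the first claim, a partner of $(\theta,x)$ lies in $T_L$, so $x>x_0$.
\end{proof}

It follows that, at prices above $x_0$, an optimal outcome consists of $\pi|_{T\times X}$ together with the neutral types above $x_0$, who trade at $x=\theta$.

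\begin{lemma}\label{lem:bind}
If $(\ell,x),(h,x)\in\Gamma$ with $\ell<x<h$ and $x>x_0$, then $x=\max\{c(\ell),c(h)\}$. If $\pi$ is optimal, the $X$-marginal of $\pi|_{T\times X}$ is atomless.
\end{lemma}

\begin{proof}
We have $0<\lambda(x)<\infty$, because $x>x_0$ and $R(h)$ is finite. Also $\ell\in L$ by Lemma~\ref{lem:split}. Suppose that $y=\max\{c(\ell),c(h)\}<x$. Then $\ell<y<x<h$, and both types could trade at $y$. From $\lambda(y)(h-y)\le\lambda(x)(h-x)$ we get $\lambda(y)<\lambda(x)$. From $\lambda(y)(y-\ell)\ge\lambda(x)(x-\ell)$ we get $\lambda(y)>\lambda(x)$, a contradiction.

At an atom $x$, constraint \eqref{M} would require a positive mass of types on each side of $x$. Since $F(\{c=x\})=0$, each side would contain a type in contact with $x$ whose cost is below $x$. This contradicts the first claim.
\end{proof}

\begin{lemma}\label{lem:count}
Say that $\theta$ \emph{earns a rent} at $x$ if $(\theta,x)\in\Gamma$ and $x>c(\theta)$.
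\begin{enumerate}
\item[(a)] There are only countably many $x>x_0$ at which two different types earn a rent.
\item[(b)] There are only countably many $h\in T_H$ that earn a rent at two different prices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\theta_1<\theta_2$ earn a rent at $x>x_0$. At least one of them differs from $x$, so $0<\lambda(x)<\infty$. Choose rationals $q$ and $z$ with $\max_ic(\theta_i)<q<x$ and $\theta_1<z<\theta_2$. We show that $(q,z)$ determines $x$. Let $x'$, with types $\theta_1'<\theta_2'$, lead to the same pair. All four types can trade at both prices. The affine function
\[
d(\theta)=\lambda(x)(\theta-x)-\lambda(x')(\theta-x')
\]
is therefore nonnegative at $\theta_1$ and $\theta_2$, and nonpositive at $\theta'_1$ and $\theta'_2$. Hence $d(z)=0$. Since $d$ is nonnegative on both sides of $z$, it vanishes identically. Thus $\lambda(x)=\lambda(x')>0$ and $x=x'$.

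(b) Suppose that $h\in T_H$ earns a rent at $x<x'$. Since $\lambda(x)(h-x)=\lambda(x')(h-x')=R(h)\in(0,\infty)$, we have $\lambda(x)<\lambda(x')<\infty$. Choose rationals $q$ and $z$ with $c(h)<q<x$ and $\lambda(x)<z<\lambda(x')$. Suppose that a type $\tilde h>h$, with prices $\tilde x<\tilde x'$, leads to the same pair. Then $x'$ is at least as good as $\tilde x$ for $h$, and the reverse holds for $\tilde h$. Adding the two inequalities gives $(\lambda(\tilde x)-\lambda(x'))(\tilde h-h)\ge0$. This contradicts $\lambda(\tilde x)<z<\lambda(x')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\pi$ be optimal. By Lemma~\ref{lem:bind}, the countable set of prices in Lemma~\ref{lem:count}(a) carries no mass, and we discard it.

\medskip\noindent\textbf{Case 1: $c$ is increasing.} If $\ell<x<h$ are partners at a price above $x_0$, Lemma~\ref{lem:bind} gives $x=c(h)>c(\ell)$. So every type in $T_H$ trades at her cost, and these types supply $S|_{(x_0,1]}$. Every trading type in $T_L$ earns a rent. Let $g(x)$ be the only type in $T_L$ that earns a rent at $x$, where one exists. The function $g$ is Borel because its graph is, and it does not depend on $\pi$. If $\nu$ is the $X$-marginal of $\pi|_{T_L\times X}$, then \eqref{M} reads
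\[
(x-g(x))\,d\nu(x)=dS(x)\qquad\text{on }(x_0,1].
\]
This determines $\nu$, and hence $\pi|_{T\times X}$.

To prove nesting, take prices $x<x'$ at which $g$ is defined and which are costs of efficient types. Put $\ell=g(x)$ and $\ell'=g(x')$, and suppose that $\ell<\ell'\le x$. We have $x=c(h)$ for some $h>x$, so $\ell'<c(\ell')<x$. Both types can thus trade at both prices, and
\[
\lambda(x)(x-\ell)\le\lambda(x')(x'-\ell),\qquad\lambda(x')(x'-\ell')\le\lambda(x)(x-\ell').
\]
Multiplying and cancelling $\lambda(x)\lambda(x')\in(0,\infty)$ gives
\[
0\le(x'-\ell)(x-\ell')-(x-\ell)(x'-\ell')=-(x'-x)(\ell'-\ell),
\]
which is false. So $g(x')\le g(x)$ or $g(x')>x$, which proves part 2.

\medskip\noindent\textbf{Case 2: $c$ is decreasing.} Now partners satisfy $x=c(\ell)>c(h)$, so every type in $T_H$ earns a rent. By Lemma~\ref{lem:count}(b), almost every such type has only one possible price, and she trades for sure. This determines $\pi|_{T_H\times X}$. The only type in $T_L$ that trades at $x$ is $c^{-1}(x)$, and \eqref{M} determines her mass.

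\medskip In both cases $\pi$ is determined at prices above $x_0$, and so is the trade rule on $T_L$. An inefficient type with $c(\theta)<x_0$ has access to a zero of $\lambda$. Hence $R(\theta)=0$, and \eqref{C2} gives the rest of part 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonmono}]
Part 1 follows from Lemmas~\ref{lem:bind} and \ref{lem:count}(a). Let $\varphi(x)$ be the only type that earns a rent at $x>x_0$, where exactly one exists. It is a Borel function, and $\psi=c\circ\varphi$ satisfies $\psi(x)<x$.

For part 2, let $\pi$ and $\pi'$ be optimal with the same trade rule. Consider the signed measure $\delta=R(\theta)(\pi-\pi')$ on $T\times X$. It is finite by Step 1 of Appendix~\ref{app:dual}. Its $\Theta$-marginal is zero because the trade rules agree. Its $X$-marginal is zero by \eqref{C1}, \eqref{M} and Lemma~\ref{lem:split}.

Write $\delta=\delta_1+\delta_2$, where $\delta_1$ is carried by $\{x>c(\theta)\}$ and $\delta_2$ by $\{x=c(\theta)\}$. Let $\rho$ be the $X$-marginal of $\delta_1$. Since $\delta_1$ is carried by the graph $\{\theta=\varphi(x)\}$, its $\Theta$-marginal is $\varphi_\#\rho$. So $\delta_2$ has $\Theta$-marginal $-\varphi_\#\rho$, and hence $X$-marginal $-\psi_\#\rho$. Therefore $\rho=\psi_\#\rho$, which implies $|\rho|\le\psi_\#|\rho|$. These two measures have the same total mass, so they are equal. Thus
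\[
\int(x-\psi(x))\,d|\rho|(x)=0,
\]
and $\rho=0$. It follows that $\delta_1=0$ and then $\delta_2=0$. Since $R\ne0$ on $T$, the two outcomes coincide on $T\times X$.

For part 3, the value $V(\alpha)$ is convex and Lipschitz on the open convex set of strictly positive functions in $C[0,1]$. If $a$ is optimal for $\alpha$, then $aF$ is a subgradient of $V$ at $\alpha$. By Mazur's theorem \citep[Theorem 1.20]{Phelps}, a continuous convex function on an open convex subset of a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. On that set the subgradient is unique.
\end{proof}

\section{Proofs of Lemma \ref{lem:feasible} and Proposition \ref{prop:greedy}}\label{app:nested}

We prove one statement that contains both results.

\begin{lemma}\label{lem:stack}
Under Assumption~\ref{assn}, Definition~\ref{def:nested} yields a unique and feasible outcome $\pi^a$ for every trade rule $a$. If $\alpha\ge0$ and $\alpha(\theta)/(\bar x-\theta)$ is nondecreasing on $L\cap[0,\bar x)$, then $\pi^a$ is optimal among the feasible outcomes whose trade rule is at most $a$.
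\end{lemma}

Proposition~\ref{prop:greedy} is the case $a\equiv1$. For Lemma~\ref{lem:feasible}, take $\alpha\equiv1$. The trade rule of $\pi^a$ is at most $a$, with equality exactly when $a$ clears. If some feasible outcome has rule $a$, optimality of $\pi^a$ forces equality.

\medskip
\begin{proof}[Proof of Lemma~\ref{lem:stack}]
\textbf{Step 1. Uniqueness and feasibility.} Finite solutions of \eqref{eq:stack} are continuous because $S$ is atomless. Suppose that two solutions satisfy $m(x)>\hat m(x)$, and let $y<x$ be the last point before $x$ at which they agree. On $(y,x]$ we have $Q_k(m)\le Q_k(\hat m)$, so the integrand for $m$ is no larger than that for $\hat m$. This gives $m(x)\le\hat m(x)$, a contradiction.

A solution never exceeds $\mu_k([0,r_k])$, since the integrand vanishes once this level is reached. The map $g_a$ sends $dm_k$ to the highest $m_k(\bar x_k)$ units of $\mu_k$ below $r_k$, which gives \eqref{BP}. Equation \eqref{eq:stack} is \eqref{M}. Finally, $c(g_a(x))\le c(r_k)<x$ gives \eqref{PM}.

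\medskip\noindent\textbf{Step 2. An auxiliary market.} Extend the type and price spaces to $[-2,1]$, with $c(\theta)=\theta/2$ and $\alpha(\theta)=0$ for $\theta<0$. Replace the prior by $aF$ plus Lebesgue measure on $[-2,-1]$, and call the added types \emph{artificial}. Use the weight $\alpha+\varepsilon$, where $\varepsilon>0$. After rescaling types and total mass, Propositions~\ref{prop:dual} and \ref{prop:unique} apply. The supply measure is still $S$.

Every trade takes place at a nonnegative price, because a pool needs a type in $H\cup N$. So a unit mass of artificial types uses at least one unit of surplus, while the total surplus available is less than one. Not all artificial types trade, and hence the cutoff price is negative. By Proposition~\ref{prop:unique}, the optimal outcome is unique, and $S$-almost every $x$ has a partner $g(x)$.

\medskip\noindent\textbf{Step 3. The auxiliary optimum follows the procedure.} For $x\in P$, the ratio
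\[
\frac{\alpha(\theta)+\varepsilon}{x-\theta}=\frac{\alpha(\theta)}{\bar x-\theta}\cdot\frac{\bar x-\theta}{x-\theta}+\frac{\varepsilon}{x-\theta}
\]
is strictly increasing over inefficient types $\theta<x$. For $S$-almost every $x$, it is at least $\lambda(x)$ at $\theta=g(x)$, by \eqref{C1} and \eqref{C2}. Every inefficient $\theta\in(g(x),x)$ therefore has $\alpha(\theta)+\varepsilon>\lambda(x)(x-\theta)\ge U(\theta)$ and trades for sure. By nesting, she trades at a price no higher than $x$. Nesting also shows that $g$ is nonincreasing on $P_k$ outside an $S$-null set, since $g\le r_k$ there.

Let $\tilde\mu_k$ be the measure of inefficient types that do not trade at prices below $r_k$, and define $\tilde Q_k$ from it as in Definition~\ref{def:nested}. Let $\tilde m_k(x)$ be the mass of inefficient types that trade at prices in $(r_k,x]$. The previous paragraph gives
\[
\tilde m_k(x)=\tilde\mu_k([g(x),r_k])\qquad\text{for $S$-almost every }x\in P_k .
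\]
Only countably many points of the support of the atomless measure $\tilde\mu_k$ are isolated from the left, so $g(x)=\tilde Q_k(\tilde m_k(x))$ almost everywhere. Since $d\tilde m_k=dS/(x-g(x))$, the function $\tilde m_k$ solves \eqref{eq:stack} in the auxiliary market.

Artificial types lie below all others, so they are served only when no original type below $r_k$ is waiting. By induction on $k$, the restriction of $\tilde\mu_k$ to $[0,1]$ is $\mu_k$, and $m_k=\min\{\tilde m_k,\mu_k([0,r_k])\}$ solves \eqref{eq:stack} in the original market. This proves existence, for which we may take $\alpha\equiv1$. It also shows that the auxiliary optimum admits the same original types as $\pi^a$, whatever the value of $\varepsilon$.

\medskip\noindent\textbf{Step 4. Optimality.} A feasible $\pi$ with trade rule at most $a$ is also feasible in the auxiliary market. The artificial types have mass one, so
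\[
\int(\alpha+\varepsilon)\,d\pi\le\int(\alpha+\varepsilon)\,d\pi^a+\varepsilon .
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\section{Proofs of Proposition \ref{prop:test} and Its Corollaries}\label{app:test}

In this section we write $g$ for $g_a$. If $\theta\in L$ and $x\in H$, then $x\ge c(\theta)$ if and only if $x>\theta$, because $x>\theta$ implies $c(\theta)<c(x)<x$. In particular, every price in $P_k$ is available to every inefficient type below $r_k$.

\medskip
\begin{proof}[Proof of Proposition~\ref{prop:test}]
\textbf{Step 1. Sufficiency.} Extend $\lambda_a^K$ to $X$ by giving it the value $K_k$ on $H_k\setminus P_k$ and $\infty$ outside $H$. For this schedule, $U=U_a^K$ on $L$. The schedule is nonincreasing on each $H_k$. For $h\in H_k$ we have $[c(h),h]\subseteq H_k$, so $c(h)$ is a best price for $h$. If $h$ is revealed, then $\lambda_a^K(c(h))=0$ by (ii), so $R(h)=0$ and $h$ is a best price as well. Together with the first alternative in (ii), this gives \eqref{C1} for $\pi^a$. Since $a$ clears, it is the trade rule of $\pi^a$, and (i) gives \eqref{C2}. By Proposition~\ref{prop:dual}, $\pi^a$ is optimal.

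\medskip\noindent\textbf{Step 2. Necessity: the shadow prices.} Let $a$ be optimal. By Lemma~\ref{lem:feasible}, $a$ clears and $\pi^a$ is optimal. So $\pi^a$ is supported by the schedule $\lambda$ of Proposition~\ref{prop:dual}. For $S$-almost every $x\in P_k$, one of two things happens.
\begin{itemize}
\item If $g(x)>-\infty$, then $\lambda(x)(x-g(x))=U(g(x))<\infty$.
\item If $g(x)=-\infty$, then $h=c^{-1}(x)$ is revealed. So $R(h)=0$, and $\lambda(x)=0$.
\end{itemize}
Let $G_k$ be the set of these prices. It is dense in $P_k$.

If $\lambda$ has a zero in $P_k$, then $U=0$ for all inefficient types below $r_k$. Hence $\lambda=0$ on $G_k$, and we set $K_k=0$. Otherwise, $g$ is finite and $0<\lambda<\infty$ on $G_k$. For $x<x'$ in $G_k$, the price $x$ is best for $g(x)$ and $x'$ is best for $g(x')$. Therefore
\[
\frac{x'-g(x')}{x-g(x')}\le\frac{\lambda(x)}{\lambda(x')}\le\frac{x'-g(x)}{x-g(x)},
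\]
or equivalently
\[
\int_x^{x'}\frac{dy}{y-g(x')}\le\log\frac{\lambda(x)}{\lambda(x')}\le\int_x^{x'}\frac{dy}{y-g(x)} .
\]
Sum these inequalities over partitions of $[x,x']$ by points of $G_k$, and let the mesh tend to zero. Since $g$ is monotone and at most $r_k<x$, both bounds converge to $\int_x^{x'}dy/(y-g(y))$. So $\lambda=\lambda_a^K$ on $G_k$ for some $K_k\in(0,\infty)$.

\medskip\noindent\textbf{Step 3. Necessity: the two conditions.} The function $\lambda_a^K$ is continuous on $P$ and agrees with $\lambda$ on a dense set. Hence $U\le U_a^K$ on $L$. For almost every $x\in G_k$ with $g(x)>-\infty$,
\[
U_a^K(g(x))\le\lambda_a^K(x)(x-g(x))=U(g(x))\le U_a^K(g(x)).
\]
This proves (ii), and shows that $U=U_a^K$ for almost every inefficient type that trades. If $\alpha>U_a^K$, then $\alpha>U$, and $a=1$ by \eqref{C2}. If $a>0$, then $\alpha\ge U=U_a^K$. This proves (i). The last sentence of the proposition follows from Proposition~\ref{prop:unique}.
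\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:top} and \ref{cor:converse}]
Let $a$ be exhaustive. Then $m_1$ is strictly increasing and $\mu_1$ is atomless, so $g$ is strictly decreasing. For $\theta\in L$ and almost every $y\in P$,
\begin{equation}\label{eq:sign}
\frac{d}{dy}\log\big[\lambda_a(y)(y-\theta)\big]=\frac1{y-\theta}-\frac1{y-g(y)},
\end{equation}
which has the sign of $\theta-g(y)$. In particular, $x$ minimizes $\lambda_a(y)(y-g(x))$ over $y\in P$. Condition (ii) of Proposition~\ref{prop:test} thus holds for every $K$. For Corollary~\ref{cor:converse}, set $\alpha=U_a$ on $L$ and $\alpha=1$ elsewhere. Condition (i) holds with $K=1$, so $a$ is optimal, and it is unique by Proposition~\ref{prop:unique}. We turn to Corollary~\ref{cor:top}.

\medskip\noindent\textbf{Part 1.} Some inefficient types with positive weight do not trade for sure. Their costs are below $\theta^*$, so $x_0<\theta^*$. No trade occurs at prices below $\theta^*$, because all sellers willing to trade at such a price have quality below it. Hence the optimal outcome is unique. The constant $K$ of Proposition~\ref{prop:test} is positive, since otherwise all types with $\alpha>0$ would trade. By (ii) and the monotonicity of $g$, the optimal rule is exhaustive, and (i) is the stated threshold condition. Conversely, an exhaustive rule that satisfies the threshold condition satisfies (i) and (ii), and so is optimal.

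\medskip\noindent\textbf{Part 2.} The procedure started from $a\equiv1$ does not clear, so it uses all the surplus. Its trade rule $a_0$ is therefore exhaustive. For $\theta\le\underline\theta$, the derivative \eqref{eq:sign} is negative throughout $P$, so $U_{a_0}(\theta)=\bar x-\theta$. Now apply part 1.

\medskip\noindent\textbf{Part 3.} The set
\[
J=\{\theta\in L:\alpha(\theta)\le KU_a(\theta)\}=\bigcap_{x\in P}\Big\{\theta\in L:\frac{\alpha(\theta)}{x-\theta}\le K\lambda_a(x)\Big\}
\]
is an intersection of intervals, and hence an interval. Outside $J$ we have $a=1$. If $\theta$ is interior to $J$, strict quasiconvexity gives $\alpha(\theta)<K\lambda_a(x)(x-\theta)$ for every $x\in P$. But almost every inefficient type that trades equals $g(x)$ for some $x\in P$, and satisfies $\alpha(\theta)\ge KU_a(\theta)=K\lambda_a(x)(x-\theta)$. So $a=0$ on $J$.

\medskip\noindent\textbf{Part 4.} Let $p(\theta)=\sup\big(\{\theta^*\}\cup\{x\in P:g(x)>\theta\}\big)$. This function is nonincreasing and satisfies $p(g(x))=x$, so it gives the price of each inefficient type that trades. Let $A=\{0<a<1\}$. For almost every $\theta\in A$, we have $\alpha(\theta)=KU_a(\theta)$, and the line $t\mapsto K\lambda_a(p(\theta))(p(\theta)-t)$ supports the concave function $KU_a$ at $\theta$.

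Two functions that agree on a set and are differentiable almost everywhere on it have the same derivative almost everywhere on it. Hence $\alpha'=-K\lambda_a(p)<0$ and $p=\theta-\alpha/\alpha'$ almost everywhere on $A$. Applying the same fact to the monotone function $p$ gives $p'=\alpha\alpha''/(\alpha')^2$ almost everywhere on $A$. Constraint \eqref{M} gives
\[
\int_\theta^{\theta^*}(p(t)-t)\,a(t)f(t)\,dt=\int_{\theta^*}^{p(\theta)}s(x)\,dx .
\]
Differentiating yields $(p-\theta)af=-s(p)p'$ almost everywhere. Substituting for $p-\theta$ and $p'$ gives $a=s(p)\alpha''/(f\alpha')$ on $A$. Since $a>0$ and $\alpha'<0$, it follows that $\alpha''<0$.
\end{proof}

\end{document}
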